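\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title[A direct proof for chordal graphs]{A direct proof that chordal graphs are sequentially Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a chordal graph with edge ideal $\I(G) \subseteq R = k[x_1,\ldots,x_n]$. Francisco and Van Tuyl proved that $R/\I(G)$ is sequentially Cohen-Macaulay. We derive their theorem straight from the definitions, by writing down the required filtration and checking its quotients with one short exact sequence. The only outside fact needed is the behavior of depth and dimension in such a sequence. In particular, the proof uses neither Alexander duality, nor shellability, nor Dirac's theorem on simplicial vertices.
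\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Let $k$ be a field, and let $G$ be a simple graph whose vertices are the variables of $R = k[x_1,\ldots,x_n]$. The products $x_ix_j$ for which $\{x_i,x_j\}$ is an edge generate the {\bf edge ideal} $\I(G)$. We are concerned with {\bf chordal} graphs, those having no induced cycle on four or more vertices. Herzog, Hibi, and Zheng \cite{HHZ} showed that for such a graph, $R/\I(G)$ is Cohen-Macaulay exactly when $\I(G)$ is unmixed. Without the unmixed hypothesis, the appropriate notion is the following one of Stanley \cite{Stanley}.

\begin{definition} \label{d.seqcm}
A finitely generated graded $R$-module $M$ is {\bf sequentially Cohen-Macaulay} if it has a chain of graded submodules $0 = M_0 \subset M_1 \subset \cdots \subset M_r = M$ whose successive quotients $M_1/M_0, \ldots, M_r/M_{r-1}$ are Cohen-Macaulay and have strictly increasing Krull dimensions.
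\end{definition}

The purpose of this note is to give a short, self-contained proof of the main result of Francisco and Van Tuyl \cite{FVT}.

\begin{theorem}[Theorem~\ref{t.main}]
If $G$ is chordal, then $R/\I(G)$ is sequentially Cohen-Macaulay, over any field $k$.
\end{theorem}

The proof in \cite{FVT} establishes linear quotients for each squarefree component of the Alexander dual of $\I(G)$ and then applies results of Herzog and Hibi \cite{HH}. Van Tuyl and Villarreal \cite{VTV} later showed that the independence complex of $G$ is shellable. The simplest earlier proof that we know was found independently by Woodroofe \cite[Corollary 7]{W} and by Dochtermann and Engstr\"om \cite[Theorem 4.1]{DE}. They observe that a neighbor of a simplicial vertex is a shedding vertex. To pass from this observation to Definition~\ref{d.seqcm}, one quotes three theorems: chordal graphs have simplicial vertices \cite{Dirac}, nonpure vertex decomposable complexes are shellable \cite[Section 11]{BW2}, and nonpure shellable complexes are sequentially Cohen-Macaulay \cite[Section III.2]{Stanley}.

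Our proof needs none of the three. We sort the monomials by the size of the largest independent set containing their support. This gives the filtration in advance, so no facets have to be ordered and no filtrations have to be merged. Each quotient of the filtration is an extension of the corresponding quotients for two smaller graphs, and the vertex at which to split is found by looking at a longest induced path.

The individual ideas have precedents. The filtration is Schenzel's dimension filtration \cite{Schenzel}; Goodarzi \cite{Goodarzi} describes it for Stanley-Reisner rings in terms of the degree of a face, in the sense of Bj\"orner and Wachs \cite{BW1}. The exchange of one vertex for another in Lemma~\ref{l.exact} is the one in \cite[Lemma 6]{W}, and it also appears in \cite{VTV}. The closest algebraic result is due to Jafari and Yazdan Pour \cite{JY}: a complex is sequentially Cohen-Macaulay if the link and the deletion of a shedding vertex are. Lemma~\ref{l.exact} is a quotient-by-quotient form of this principle for the vertices we use. Our contribution is the resulting argument, in which the combinatorics reduces to two identities and the algebra to a comparison of monomial bases.

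Section~\ref{s.prelims} contains two preliminary lemmas and the definition of the filtration. The theorem is proved in Section~\ref{s.main}. Section~\ref{s.nonchordal}, which is not needed for the proof, looks at what happens for graphs that are not chordal.

\section{Ingredients} \label{s.prelims}

From now on, every graph $H$ is simple and has vertex set $V_H \subseteq \{x_1,\ldots,x_n\}$, so that all our modules live over the one ring $R$. We write $N(x)$ for the set of neighbors of a vertex $x$, and $N[x] = N(x) \cup \{x\}$. For $S \subseteq V_H$, the graph $H \setminus S$ is the subgraph induced on $V_H \setminus S$; it is chordal if $H$ is. A subset of $V_H$ is {\bf independent} if it contains no edge.

Here is the only fact about chordal graphs that we need. It is usually deduced from Dirac's theorem (see \cite[Section 2]{BC}), but the familiar device of a longest induced path gives it directly.

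\begin{lemma} \label{l.path}
A chordal graph with at least one edge has an edge $\{x,y\}$ such that $N[x] \subseteq N[y]$.
\end{lemma}

\begin{proof}
Let $v_0,v_1,\ldots,v_r$ be a longest induced path, so $r \geq 1$. We claim that $N[v_0] \subseteq N[v_1]$. If not, then $v_0$ has a neighbor $z \notin N[v_1]$, and $z$ is off the path because the path is induced. The longer path $z,v_0,\ldots,v_r$ is not induced, so $z$ is adjacent to some $v_i$ with $i \geq 2$. For the least such $i$, the vertices $z,v_0,\ldots,v_i$ form an induced cycle of length $i+2 \geq 4$, a contradiction.
\end{proof}

The algebraic input is equally brief.

\begin{lemma} \label{l.depth}
Let $0 \to A \to B \to C \to 0$ be an exact sequence of finitely generated graded $R$-modules. If each of $A$ and $C$ is zero or Cohen-Macaulay of dimension $d$, then so is $B$.
\end{lemma}

\begin{proof}
We may assume that $A$ and $C$ are nonzero. By the depth lemma \cite[Proposition 1.2.9]{BH},
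\[ d = \min\{\depth A, \depth C\} \leq \depth B \leq \dim B = \max\{\dim A, \dim C\} = d. \qedhere \]
\end{proof}

We now define the filtration. The {\bf support} $\supp u$ of a monomial $u$ is the set of variables dividing it.

\begin{definition} \label{d.layers}
For a graph $H$ and a monomial $u \in R$, put
\[ \alpha_H(u) = \max\{\, |F| ~:~ F \text{ is independent in } H \text{ and } \supp u \subseteq F \,\}, \]
with $\alpha_H(u) = -1$ if there is no such $F$. For $d \geq 0$, let $J_d(H)$ be the $k$-span of the monomials with $\alpha_H(u) < d$. This is an ideal, since multiplying $u$ by a variable cannot increase $\alpha_H(u)$. The $d$-th {\bf layer} of $H$ is the graded $R$-module
\[ L_d(H) = J_{d+1}(H)/J_d(H). \]
It has a $k$-basis consisting of the monomials with $\alpha_H(u) = d$.
\end{definition}

If $V_G = \{x_1,\ldots,x_n\}$, then $\alpha_G(u) = -1$ exactly when $\supp u$ contains an edge. Therefore
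\begin{equation} \label{e.chain}
\I(G) = J_0(G) \subseteq J_1(G) \subseteq \cdots \subseteq J_{n+1}(G) = R.
\end{equation}

\section{Proof of the main theorem} \label{s.main}

The proof rests on splitting the basis of a layer into the monomials that are divisible by $y$ and those that are not. In the next lemma, note that $H \setminus N(y)$ keeps $y$ as an isolated vertex. This is why the same index $d$ appears in all three terms.

\begin{lemma} \label{l.exact}
Let $\{x,y\}$ be an edge of a graph $H$ with $N[x] \subseteq N[y]$, and set $H' = H \setminus N(y)$ and $H'' = H \setminus \{y\}$. For each $d \geq 0$, there is an exact sequence of graded $R$-modules
\[ 0 \longrightarrow L_d(H')(-1) \xrightarrow{\ \cdot y\ } L_d(H) \longrightarrow L_d(H'') \longrightarrow 0. \]
\end{lemma}

\begin{proof}
Let $u$ be a monomial. The graphs $H$ and $H'$ have the same independent sets containing $y$, and $y$ can be added to any independent set of $H'$. Hence
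\begin{equation} \label{e.link}
\alpha_H(yu) = \alpha_{H'}(u).
\end{equation}
If an independent set $F$ of $H$ contains $y$, then $F \setminus \{y\}$ is disjoint from $N[y]$, and so from $N[x]$. Thus $(F \setminus \{y\}) \cup \{x\}$ is an independent set of $H''$ of the same size as $F$. This gives the first case of
\begin{equation} \label{e.del}
\alpha_{H''}(u) =
\begin{cases}
\alpha_H(u) & \text{if } y \nmid u,\\
-1 & \text{if } y \mid u,
\end{cases}
\end{equation}
and the second case holds because $y$ is not a vertex of $H''$.

By \eqref{e.link} and \eqref{e.del}, we have $yJ_e(H') \subseteq J_e(H) \subseteq J_e(H'')$ for all $e \geq 0$. So multiplication by $y$ and inclusion induce the two $R$-linear maps in the statement. By \eqref{e.link}, the first map takes the basis of $L_d(H')$ bijectively to the basis monomials of $L_d(H)$ divisible by $y$. By \eqref{e.del}, the second map kills those monomials and takes the remaining ones bijectively to the basis of $L_d(H'')$.
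\end{proof}

\begin{theorem} \label{t.main}
If $H$ is chordal, then each $L_d(H)$ is zero or Cohen-Macaulay of dimension $d$. Consequently, $R/\I(G)$ is sequentially Cohen-Macaulay for every chordal graph $G$ on $x_1,\ldots,x_n$ and every field $k$.
\end{theorem}

\begin{proof}
We use induction on $|V_H|$. If $H$ has no edges, then $L_d(H)$ is the polynomial ring $k[V_H] = R/(x_i : x_i \notin V_H)$ when $d = |V_H|$, and it is zero for all other $d$. If $H$ has an edge, choose $x$ and $y$ by Lemma~\ref{l.path}. The graphs $H'$ and $H''$ of Lemma~\ref{l.exact} are chordal and smaller than $H$, since the first omits $x$ and the second omits $y$. Lemmas~\ref{l.exact} and \ref{l.depth} now complete the induction.

For the second statement, reduce the chain \eqref{e.chain} modulo $\I(G)$ and discard repeated terms. The successive quotients are the nonzero layers $L_d(G)$ in order of increasing $d$, as Definition~\ref{d.seqcm} requires.
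\end{proof}

The result of Herzog, Hibi, and Zheng is the case of a single layer.

\begin{corollary}[\cite{HHZ}] \label{c.hhz}
For a chordal graph $G$, the ring $R/\I(G)$ is Cohen-Macaulay if and only if $\I(G)$ is unmixed.
\end{corollary}

\begin{proof}
The minimal primes of $\I(G)$ are generated by the complements of the maximal independent sets. If $\I(G)$ is unmixed, these sets have a common size $d$, so $\alpha_G$ takes no values other than $-1$ and $d$. Then $R/\I(G) = L_d(G)$, which is Cohen-Macaulay by Theorem~\ref{t.main}. The converse holds for every homogeneous ideal.
\end{proof}

\section{Layers of nonchordal graphs} \label{s.nonchordal}

Chordality was used only to supply the edge $\{x,y\}$ at each step, and that edge was used only in \eqref{e.del}. The smallest nonchordal graph shows how the argument can break down.

\begin{example}
Let $G$ be the cycle $x_1,x_2,x_3,x_4$. No edge satisfies the conclusion of Lemma~\ref{l.path}. Formula \eqref{e.del} fails for $y = x_1$ and $u = x_3$, since $\alpha_G(x_3) = 2$ while $\alpha_{G \setminus \{x_1\}}(x_3) = 1$. The only nonzero layer is $L_2(G) = R/((x_1,x_3) \cap (x_2,x_4))$, which has dimension two and depth one.
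\end{example}

On the other hand, a vertex $x$ of degree one with neighbor $y$ always satisfies $N[x] \subseteq N[y]$. The same induction therefore recovers the result of Francisco and H\`a \cite{FH} on adding whiskers to a set of vertices whose removal leaves a chordal graph.

\begin{proposition}
Suppose that every induced cycle of $G$ of length at least four passes through a neighbor of a vertex of degree one. Then $R/\I(G)$ is sequentially Cohen-Macaulay.
\end{proposition}

\begin{proof}
We show by induction on $|V_H|$ that if $H$ satisfies the hypothesis, then each $L_d(H)$ is zero or Cohen-Macaulay of dimension $d$. By Theorem~\ref{t.main}, we may assume that $H$ is not chordal. Choose a vertex $y$ that lies on a cycle and is adjacent to a vertex $x$ of degree one. By Lemmas~\ref{l.exact} and \ref{l.depth}, it is enough to check that $H' = H \setminus N(y)$ and $H'' = H \setminus \{y\}$ satisfy the hypothesis.

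An induced cycle of length at least four in either graph is induced in $H$ and avoids $y$. It therefore contains a vertex $y' \neq y$ adjacent in $H$ to a vertex $x'$ of degree one. We have $x' \neq y$ because $y$ lies on a cycle, and $x' \notin N(y)$ because $y'$ is the only neighbor of $x'$. So $x'$ belongs to both $H'$ and $H''$, as required.
\end{proof}

\end{document}
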